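# RADIATIVE CORRECTIONS TO SINGLE DOUBLY CHARGED HIGGS PRODUCTION AT LINEAR COLLIDERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Single production of a doubly charged Higgs boson with polarized beams is calculated beyond the Born approximation. For $e^-\gamma\to l^+\Delta^{--}$ all lepton mass logarithms of the first order correction are obtained in closed form. For the polarization that dominates at the kinematical limit, all threshold logarithms are obtained as well. The leading and next-to-leading photonic logarithms are given for $e^+e^-\to e^+l^+\Delta^{--}$. Expressed through the leptonic widths of $\Delta^{--}$, these terms are model independent. For a 1.2 TeV scalar they change the $e^-\gamma$ rate by $+42\%$ to $-27\%$ at the energies considered.

---

**1. *Introduction.*** Doubly charged scalars accompany several mechanisms of Majorana neutrino mass generation, among them the see-saw mechanism of the left-right symmetric model. Their Yukawa couplings $h_{ij}$ to same sign lepton pairs enter the neutrino mass matrix, so measuring them would test the mechanism itself. Barenboim, Huitu, Maalampi and Raidal [1] showed that single production at a linear collider probes $h_{ee}$, $h_{e\mu}$ and $h_{e\tau}$ for scalar masses $M$ almost as large as the collision energy.

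For equal leptonic branching ratios, pair production at the LHC now requires [2]
$$M>900\text{–}1080\ {\rm GeV},$$
depending on the model. The limit from Bhabha scattering (see [3]) is, in the normalization of [1],
$$|h_{ee}|^2\lesssim0.06\,(M/{\rm TeV})^2 .$$
The scalar is therefore likely to be heavy and not far from the kinematical limit of the collider. Its production rate then receives QED corrections enhanced both by $\ln(M^2/m_e^2)\simeq30$ and by threshold logarithms. We calculate these corrections in this paper.

**2. *Single production beyond the Born approximation.*** The reactions of interest are
$$e^-\gamma\to l^+\Delta^{--},\tag{1}$$
$$e^+e^-\to e^+l^+\Delta^{--},\tag{2}$$
with $l=e,\mu,\tau$. After early estimates [4], their polarized tree level rates were computed in [1]; see also [5]. Later studies added off-shell effects [6], a general flavour structure [7], initial state radiation and beamstrahlung [8], and showers with detector simulation [3]. All of them use tree level matrix elements. To our knowledge the corrections to (1) and (2) have not been calculated.

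Attaching radiation to the lepton beams does not reproduce even the leading logarithm. The exchanged lepton is nearly on shell and also radiates. We find that for $l=e$ beam radiation at the scale $M$ gives $2/3$ of the leading term for (1), and $6/5$ of the leading photonic term for (2).

We use QED mass factorization [9], known two-loop splitting functions [10, 11], and the threshold factorization of soft fermion emission [12, 13]. The one-loop lepton fusion cross section that we need is the abelian version of a result for diquarks [14]. We rederive it together with the decay width. The new results are the corrections (15) and (17)–(19), the threshold terms (22), and their $e^+e^-$ counterpart (25).

**3. *The model.*** We need only the electric charge of the scalar and the interaction
$$\mathcal L=\tfrac12\,y_{ij}\,\Delta^{++}\,\overline{l_i^c}P_R\,l_j+{\rm h.c.}\tag{3}$$
In the left-right model as written in [1], $|y_{ij}|=2\sqrt2\,|h_{ij}|$. For a left-handed coupling all helicities below are reversed. The scalar is taken to be narrow. Rates are inclusive in photons and in the direction of the recoiling leptons, and exclude real $W$ and $Z$ emission.

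We define physical couplings through the partial widths, and write the cross sections as
$$y_l^2\equiv\frac{16\pi(1+\delta_{el})}{M}\,\Gamma\big(\Delta^{--}\to e^-l^-(\gamma)\big),\qquad \sigma=\frac{\pi y_l^2}{s}\sum_n a^nF^{(n)}(z).\tag{4}$$
Here $a=\alpha/2\pi$, $\alpha=1/137.036$ and $z=M^2/s$. At lowest order $y_l=|y_{el}|$. We also use
$$\bar z=1-z,\quad u=\ln z,\quad v=\ln\bar z,\quad L_l=\ln\frac{M^2}{m_l^2},\quad\zeta_2=\frac{\pi^2}6,$$
and $(f\otimes g)(z)=\int_z^1f(x)g(z/x)\,dx/x$. Powers of $m_l/(\bar zM)$ are neglected.

Consider first the one-loop $el\Delta$ vertex for massless leptons. We work in Feynman gauge and $4-2\epsilon$ dimensions, with $\overline{\rm MS}$ scale $\mu=M$, and give amplitudes in units of $\alpha/4\pi$ times the tree vertex.

Photon exchange between the leptons is minus the standard scalar form factor, namely $(-1)^{-\epsilon}(2/\epsilon^2+2-\zeta_2)$. Each of the two exchanges between a lepton and the scalar gives, after Feynman parametrization,
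$$2e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Big[\frac1{\epsilon(1-2\epsilon)}-2\int_0^1\!\!\int_0^1\frac{(1-\rho)\,d\rho\,d\xi}{\rho^{1+2\epsilon}\,\xi^{1+\epsilon}}\Big]=-\frac2{\epsilon^2}-\frac2\epsilon-4-\zeta_2 .$$
The on-shell wave function corrections vanish in this regularization, and the Yukawa counterterm is $-3/\epsilon$. The squared vertex is thus multiplied by $1+aV$, where
$$V=-\frac2{\epsilon^2}-\frac7\epsilon-6-9\zeta_2 .\tag{5}$$

The real emission amplitude equals that for a neutral scalar times $\cos\theta$, where $\theta$ is the photon angle in the rest frame of the lepton pair. This is the usual factorization of charges [15]. With $\cos\theta=1-2w$ the angular integral is $\int_0^1dw\,(1-2w)^2[w(1-w)]^{-1-\epsilon}$. The emission spectrum is then $aW$, with
$$W_{\rm prod,\,dec}=-\frac{2e^{\epsilon\gamma_E}\Gamma(1-\epsilon)}{\epsilon\,\Gamma(2-2\epsilon)}\;x^{\pm\epsilon}\,\frac{1+x^2-\epsilon\bar x^2}{\bar x^{1+2\epsilon}} .\tag{6}$$
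In production $x=M^2/\hat s$ and the upper sign applies. In decay $x=m_{el}^2/M^2$.

The relative correction to the width is
$$a\Big(V+\int_0^1W_{\rm dec}\,dx\Big)=a\Big(\frac{37}2-16\zeta_2\Big).\tag{7}$$
For production we form $V\delta(\bar x)+W_{\rm prod}+2P/\epsilon$, where $P=[(1+x^2)/\bar x]_+$. Its $\delta(\bar x)$ coefficient is $2-12\zeta_2$, and the whole expression agrees with eq. (4.5) of [14] for $C_F=1$, $C_D=4$. After dividing by the corrected width, the fusion cross section is $(\pi y_l^2/\hat s)[\delta(\bar x)+aC]$, with
$$C=\Big(4\zeta_2-\frac{33}2\Big)\delta(\bar x)+4(1+x^2)\Big[\frac{\ln\bar x-1}{\bar x}\Big]_+-2\,\frac{1+x^2}{\bar x}\ln x+2\bar x.\tag{8}$$

All non-photonic loops multiply the on-shell vertex by a constant. The constant is the same in production and decay, so it cancels in (8). This is why the logarithms found below are model independent.

**4. *Production rates in $e^-\gamma$ collisions.*** Let the electron be right-handed and let the photon have helicity $\lambda=\pm$. Let $t=-\xi s$ be the squared momentum transfer from the photon to $l^+$. Away from the beam axis the three tree diagrams give
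$$\frac{dF^{(1)}_\lambda}{d\xi}=n_\lambda\Big[\frac1\xi+\frac4{(1-\xi)^2}\Big],\qquad n_+=z^2,\quad n_-=(\bar z-\xi)^2,$$
for $\xi_0<\xi<\bar z$ with a small cut $\xi_0$. Below the cut the transverse momentum of $l^+$ satisfies $k^2<\bar z\xi_0s$, and the lepton mass must be kept:
$$\frac{dF^{(1)}_\lambda}{dk^2}=\frac{p_\lambda k^2+\delta_{\lambda+}m_l^2}{(k^2+m_l^2)^2},\qquad p_+=z^2,\quad p_-=\bar z^2.\tag{9}$$
The cut cancels in the sum, and the Born rate is
$$F^{(1)}_\lambda=L_l\,p_\lambda+c_\lambda,\tag{10}$$
$$c_+=z^2(2v-u)+\bar z(1+5z),\qquad c_-=\bar z^2(2v-u)+8zu+\tfrac12\bar z(3+13z).$$
It obeys the Gerasimov–Drell–Hearn sum rule $\int_0^1(F_+^{(1)}-F_-^{(1)})\,dz=0$, and $c_++c_-$ agrees with eq. (4.6) of [14].

Mass factorization [9] states that, up to powers of the lepton masses, all dependence on them resides in universal distributions $f_{i/j}$ of particle $i$ in beam particle $j$. Through order $a^2$, and at $\mu=M$, it gives
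$$\sum_na^nF^{(n)}_\lambda=f_{e/e}\otimes\big[f_{l/\gamma}\otimes(\delta+aC)+a\,c_\lambda+a^2(\text{mass independent})\big].\tag{11}$$
All other partonic channels begin at order $a^3$. Vacuum polarization does not appear, because it cancels between $f_{\gamma/\gamma}$ and the running coupling.

A subscript $\pm$ on a distribution or kernel denotes the product of the signs of the parent and daughter helicities. The electron distribution is
$$f_{e/e}=\delta(\bar x)+a\Big[P\ln\frac{\mu^2}{m_e^2}+d\Big],\tag{12}$$
$$d_+=2\delta(\bar x)-(1+x^2)\Big[\frac{2\ln\bar x+1}{\bar x}\Big]_+-\bar x,\qquad d_-=\bar x .$$
The terms $\delta$ and $P$ conserve helicity. The sum $d_++d_-$ is given in [9], and $d_-$ is the helicity flip term of [16]. We use the $\overline{\rm MS}$ scheme of [11], in which massless leptons keep their helicity.

In this scheme $f_{l/\gamma}$ has no order $a$ term at $\mu=m_l$ for either helicity [17]. It obeys $df_{l/\gamma}/d\ln\mu^2=ap+a^2R+aP\otimes f_{l/\gamma}$, so that
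$$f_{l/\gamma}(M)=aL_l\,p+a^2\big[\tfrac12L_l^2\,P\otimes p+L_lR+\text{mass independent}\big].\tag{13}$$
The combinations $2(R_+\pm R_-)$ are the coefficients of $C_FT_RN_f$ in the unpolarized [10] and polarized [11] two-loop gluon to quark kernels. Explicitly,
$$\begin{aligned}R_+&=z^2[(v-u)^2-2\zeta_2]+2(1-z^2)v-(\tfrac32+z-2z^2)u-2-\tfrac z2+5z^2,\\ R_-&=\bar z^2[(v-u)^2-2\zeta_2-2v]-\tfrac12(1-2z)u^2+(3-z+2z^2)u+\bar z(9-5z).\end{aligned}\tag{14}$$

Inserting (12) and (13) into (11) gives the correction
$$\boxed{F^{(2)}_\lambda=\big(L_eL_l+\tfrac12L_l^2\big)A_\lambda+L_eB_\lambda+L_lE_\lambda+r_\lambda(z)}\tag{15}$$
where $r_\lambda$ does not depend on the lepton masses. The coefficients are $A=P\otimes p$, $B=P\otimes c$ and $E=R+D\otimes p$, with
$$D=C+d_+=\Big(4\zeta_2-\frac{29}2\Big)\delta(\bar x)+(1+x^2)\Big[\frac{2\ln\bar x-5}{\bar x}\Big]_+-2\,\frac{1+x^2}{\bar x}\ln x+\bar x.\tag{16}$$

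The convolutions follow from the partial fractions
$$\frac{1+x^2}{x^{n+1}\bar x}-\frac2{\bar x}=\frac1x-1,\qquad\frac1{x^2}+\frac1x,\qquad\frac1{x^3}+\frac1{x^2}+\frac2x$$
for $n=0,1,2$. With the abbreviations
$$X=4v^2-4uv+\tfrac12u^2-4\zeta_2,\quad Y=2(v-u)^2+4\zeta_2,\quad Z=2\,{\rm Li}_2(\bar z)+2uv-\tfrac12u^2,$$
the required integrals are
$$\begin{aligned}
P\otimes1&=2v-u+\tfrac12+z,\\
P\otimes z&=z(2v-u)+1+\tfrac z2,\\
P\otimes z^2&=2z^2(v-u)+\tfrac12+z,\\
P\otimes zu&=zZ+\tfrac12zu-\bar z,\\
P\otimes(2v-u)&=X+(1+2z)v-(\tfrac12+2z)u+\bar z,\\
P\otimes z(2v-u)&=zX+(2+z)v-\tfrac12zu-\bar z,\\
P\otimes z^2(2v-u)&=z^2(X-Z)+(1+2z)v-\tfrac54(1-z^2),\\
D\otimes1&=Y+Z-\tfrac12u^2+(2z-12)v+(4-2z)u-\tfrac{21}2-4z,\\
D\otimes z&=z(Y+Z-\tfrac12u^2)+(2-12z)v+(8z-2)u-6-\tfrac{17}2z,\\
D\otimes z^2&=z^2Y+(1+2z-13z^2)(v-u)-\tfrac52-9z-3z^2 .
\end{aligned}$$
Collecting terms, we obtain
$$A_+=2z^2(v-u)+\tfrac12+z,\qquad A_-=2\bar z^2v-(1-2z+2z^2)u-\bar z,\tag{17}$$
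$$\begin{aligned}B_+&=z^2(X-Z)+(3+10z-10z^2)v-(1+4z-10z^2)u+\tfrac14\bar z(3-5z),\\ B_-&=\bar z^2X+z(8-z)Z+\bar z(1+13z)v-(2+2z-13z^2)u-\tfrac54\bar z(3+z),\end{aligned}\tag{18}$$
$$\begin{aligned}E_+={}&z^2[3(v-u)^2+2\zeta_2]+(3+2z-15z^2)v\\&-(\tfrac52+3z-15z^2)u-\tfrac92-\tfrac{19}2z+2z^2,\\ E_-={}&\bar z^2[3(v-u)^2+2\zeta_2]+(1-2z)(Z-u^2)-\bar z(17-15z)v\\&+(10-21z+15z^2)u+2\bar z(4-z).\end{aligned}\tag{19}$$

These expressions can be checked by integrating over $0<z<1$. Since $\int P=0$, $\int D=8\zeta_2-\frac{11}2$ and $\int R_\pm=\frac12$, one must have $\int A_\pm=\int B_\pm=0$ and $\int E_\pm=(8\zeta_2-4)/3$. All six conditions hold.

Leading logarithmic radiation from the electron beam accounts only for the terms $L_e(L_lA_\lambda+B_\lambda)$ in (15). For $l=e$ this is two thirds of the double logarithm.

A left-handed electron does not contribute at tree level. Through $d_-$ it acquires the term $a^2L_l\,\bar x\otimes p_\lambda$, where $\bar x\otimes p_+=\frac12\bar z^2$ and $\bar x\otimes p_-=\frac12\bar z^2-3\bar z-(1+2z)u$. The mass logarithms are thus known for all longitudinal polarizations.

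**5. *The kinematical limit.*** As $z\to1$ only $\lambda=+$ survives in the Born rate, which tends to
$$\Lambda\equiv L_l+2v .$$
The function $r_+$ grows like $v^3$ in this limit. We now determine all its singular terms.

Near threshold the $l^+$ is soft. The cross section then factorizes into a hard vertex, the electron distribution, the square of a jet function and a soft function, as derived for the quark-gluon Drell–Yan channel in [12]. The jet function describes the conversion of the photon into an energetic lepton of virtuality $T=m_l^2-t$. It is [13]
$$J=1+\frac a2\Big[\ln^2\frac T{\mu^2}-1-\zeta_2\Big].\tag{20}$$

Our case differs from [12] in two respects. The scalar is charged, which changes the hard vertex to (5) and adds a timelike Wilson line to the soft function. The soft lepton is massive. Since $m_l^2/\bar z<T<\bar zM^2$, we have $T\gg m_l^2$, so this mass enters only the soft function.

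The soft function need not be calculated. Its only scales are $\bar zM$, $m_l$ and $\mu$, so for $\mu=m_l$ its contribution to $F_+^{(2)}$ is a function of $\Lambda$ alone. The other three contributions at $\mu=m_l$ are as follows.

*Hard vertex.* Restore the factor $(\mu^2/M^2)^\epsilon$ in the loop part of (5), and include the running $d\ln y^2/d\ln\mu^2=-3a$. This gives $(-L_l^2+7L_l+{\rm const})\Lambda$.

*Jet function.* By (9) the Born distribution is $dT/T$. The contribution of $J^2$ is therefore $\frac13[(L_l+v)^3+v^3]-(1+\zeta_2)\Lambda$.

*Electron distribution.* For $z\to1$ one has $\bar x^{\beta-1}\otimes\bar z^{\gamma}=\bar z^{\beta+\gamma}\,\Gamma(\beta)\Gamma(1+\gamma)/\Gamma(1+\beta+\gamma)$. Expanding in $\beta$ and $\gamma$ and using (12), we find
$$(L_e-L_l)\big[\Lambda(2v+\tfrac32)-4\zeta_2\big]-2\Lambda(v^2+v-1)+8\zeta_2v+{\rm const}.$$

Collect everything that depends only on $\Lambda$ into one function $\Sigma$. The sum is then
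$$F^{(2)}_+=L_e\big[\Lambda(2v+\tfrac32)-4\zeta_2\big]+\Lambda\big[-\tfrac23L_l^2-\tfrac53L_lv-\tfrac53v^2+\tfrac{11}2L_l-2v\big]+\Sigma(\Lambda).\tag{21}$$
The limit $z\to1$ of (15) has the same $L_e$ term. Its other terms are
$$L_l^2(v+\tfrac34)+L_l(3v^2-10v+2\zeta_2-12)+r_+ .$$
Equating the two forms and differentiating with respect to $L_l$ removes $r_+$, and leaves
$$\Sigma'(\Lambda)=2L_l^2+8L_lv+8v^2-\tfrac{19}2L_l-19v+2\zeta_2-12 .$$
The right-hand side must depend on $L_l+2v$ only. This imposes three conditions on independently obtained coefficients, and all three are satisfied:
$$\Sigma'(\Lambda)=2\Lambda^2-\tfrac{19}2\Lambda+2\zeta_2-12 .$$
Integrating, and reading off the terms of (21) without mass logarithms, we obtain
$$\boxed{r_+(z)=z^2\big[2v^3-23v^2+(4\zeta_2-24)v\big]+\hat r(z)}\tag{22}$$
where $\hat r$ stays bounded as $z\to1$. The factor $z^2$ is a convention that fixes $\hat r$ away from threshold.

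Equations (15) and (22) contain every term of $F_+^{(2)}$ that diverges with $L_e$, $L_l$ or $v$. We have not calculated $\hat r$ and $r_-$. They contain the remaining model dependence, including weak logarithms of $M/M_Z$.

**6. *Production rates in $e^+e^-$ collisions.*** Reaction (2) is of interest for $M>\sqrt s/2$, where pair production is closed. We treat its photonic corrections. Vacuum polarization is of the same logarithmic order, but it is separately gauge invariant and is included by dressing the photon propagators of the tree diagrams.

In this section a product of kernels means convolution together with a sum over the intermediate helicity, $(KK')_\eta=\sum_\lambda K_\lambda\otimes K'_{\lambda\eta}$. The final index $\eta$ is the positron helicity. Writing $K_\pm=\frac12(K^s\pm K^d)$, we need four more known functions.

The first two form the one-loop photon distribution in the positron, $a[q\ln(\mu^2/m_e^2)+g]$ [9, 18]:
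$$q^s=\frac{1+\bar x^2}x,\quad q^d=2-x,\quad g^s=-q^s(2\ln x+1),\quad g^d=-2q^d\ln x .$$
The other two are the two-loop kernels $Q$ for $e^+\to\gamma$ and $S$ for $e^+\to l^-$ [10, 11]:
$$\begin{aligned}
Q^s&=-\tfrac52-\tfrac72x+(2+\tfrac72x)\ln x-(1-\tfrac x2)\ln^2x-2x\ln\bar x-q^s(3\ln\bar x+\ln^2\bar x),\\
Q^d&=-\tfrac12-(2-\tfrac x2)\ln x-(2+x)\ln\bar x+q^d(\tfrac12\ln^2x-\ln^2\bar x-4),\\
S^s&=\tfrac{20}{9x}-2+6x-\tfrac{56}9x^2+(1+5x+\tfrac83x^2)\ln x-(1+x)\ln^2x+\delta_{el}U,\\
S^d&=\bar x-(1-3x)\ln x-(1+x)\ln^2x-\delta_{el}U .
\end{aligned}$$
The interference of identical positrons is described by
$$U=\frac{1+x^2}{1+x}\big[\ln^2x-4\ln x\ln(1+x)-4\,{\rm Li}_2(-x)-2\zeta_2\big]+2(1+x)\ln x+4\bar x .$$

Put $\ell=\ln(\mu^2/m_e^2)$. To next-to-leading logarithmic accuracy, the distributions in the positron satisfy
$$\begin{aligned}f_{e^+}&=\delta+a(\ell P+d),\\ f_\gamma&=a(\ell q+g)+a^2\big[\tfrac12\ell^2qP+\ell(qd+Q)\big],\\ df_l/d\ell&=aPf_l+(ap+a^2R)f_\gamma+a^2Sf_{e^+}.\end{aligned}\tag{23}$$
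We integrate the last equation from $\ell=L_e-L_l$ to $L_e$. Its initial value contributes only at orders $a^2$ and $a^3L$, which are beyond this accuracy. The cross section is given by $f_{e/e}[f_l(\delta+aC)+af_\gamma c]$, with the helicity conserving part of $f_{e/e}$.

With $I=L_eL_l-\frac12L_l^2$, the Born term and its correction are
$$F^{(2)}=I\,pq+L_l(pg+S)+L_e\,qc+O(L^0),\tag{24}$$
$$\begin{aligned}F^{(3)}={}&\big(\tfrac32L_e^2L_l-\tfrac12L_eL_l^2-\tfrac16L_l^3\big)\,qA+\tfrac32L_e^2\,qB\\&+I\big[qE+p(qd+Q)+PS\big]+\big(L_eL_l+\tfrac12L_l^2\big)P(pg+S)+O(L).\end{aligned}\tag{25}$$
The correction (25) is to be added to the exact tree cross section of [1]. For $l=e$ its leading term is $\frac56L_e^3\,qA$. Folding the Born rate with a structure function for each beam would give $L_e^3\,qA$ instead.

The helicity dependence provides a check. A left-handed positron cannot pass all its energy to a right-handed lepton through helicity conserving splittings. The logarithms of order $\bar z$ must therefore vanish for $\eta=-$. As $x\to1$ one has $g_-\to-\frac12$, $S_-\to\frac12\bar x$ and $Q_-\to-\frac12P\otimes1$. These terms do cancel, both in $pg+S$ and in $pQ+PS$.

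**7. *Sensitivity to the Yukawa couplings.*** We now evaluate (10), (15) and (22) for $M=1.2$ TeV, where $L_e=29.34$, $L_\mu=18.68$ and $L_\tau=13.03$. The table gives the Born cross section $\sigma_0$ for $l=e$, and the corrections $\delta_l=aF^{(2)}/F^{(1)}$ in per cent with $\hat r=r_-=0$. The last two columns refer to $l=e$.

| $z$ | $\sqrt s$ (TeV) | $\lambda$ | $\sigma_0/y_e^2$ (fb) | $\delta_e$ | $\delta_\mu$ | $\delta_\tau$ | beam radiation only | next order |
|---|---|---|---|---|---|---|---|---|
| 0.2 | 2.68 | − | 3.79 | +0.2 | 0.0 | −0.3 | −0.4 | −0.4 |
| 0.5 | 1.70 | − | 3.34 | −8.1 | −7.0 | −6.4 | −7.1 | +0.3 |
| 0.7 | 1.43 | − | 1.57 | −13.8 | −11.5 | −10.0 | −12.0 | +1.6 |
| 0.2 | 2.68 | + | 0.56 | +41.6 | +28.0 | +20.6 | +30.3 | +1.2 |
| 0.5 | 1.70 | + | 4.40 | +11.7 | +7.7 | +4.9 | +9.1 | −1.5 |
| 0.7 | 1.43 | + | 10.2 | +0.6 | −1.0 | −2.6 | +0.5 | −1.7 |
| 0.9 | 1.26 | + | 18.4 | −12.8 | −12.1 | −12.6 | −10.3 | −0.1 |
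| 0.98 | 1.21 | + | 20.1 | −27.2 | −24.5 | −24.9 | −22.4 | +5.9 |

The last column indicates the size of higher orders. Iterating the evolution in (12) and (13) gives the leading photonic logarithms
$$F^{(n)}_{\rm LL}=\frac{(L_e+L_l)^n-L_e^n}{n!}\;P^{\otimes(n-1)}\otimes p,$$
and the column shows $a^2F^{(3)}_{\rm LL}/F^{(1)}$. An uncalculated remainder of size 10 would shift $\delta_e$ by up to about 0.5 percentage points, and by 0.06 in the last two rows. These figures are estimates of the uncertainty, not bounds.

At $z=0.9$ and $\lambda=+$, the corrected rate summed over the recoiling lepton is
$$\sigma=(16.0\,y_e^2+9.4\,y_\mu^2+5.8\,y_\tau^2)\ {\rm fb}.\tag{26}$$
We set $|h_{el}|=y_l/(2\sqrt2)$ and adopt the criterion of [1], which is ten produced events, with its largest $e^-\gamma$ luminosity of 40 fb$^{-1}$. A negative search then gives
$$|h_{ee}|^2+0.59\,|h_{e\mu}|^2+0.36\,|h_{e\tau}|^2<2.0\times10^{-3}.\tag{27}$$
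The limit scales inversely with the luminosity. The Born rate would give $1.7\times10^{-3}$, and so overstates the sensitivity. Equation (27) assumes monochromatic beams, full acceptance and no background. For a given machine, (15) should be folded with its luminosity spectrum.

The text of [1] quotes a sensitivity of about $10^{-3}$ for the couplings themselves. We obtain this order of magnitude for their squares. The difference is already present at tree level, where $h_{ee}=10^{-3}$ yields only 0.006 events in the above example. Our normalization is consistent with the reach $h\gtrsim0.01$ found in [6] for 500 fb$^{-1}$.

**8. *Summary.*** We have extended the polarized cross sections for single $\Delta^{--}$ production beyond tree level. For $e^-\gamma\to l^+\Delta^{--}$, the first order correction is now known analytically up to a term that is independent of the lepton masses and, for the dominant polarization at threshold, bounded there. For $e^+e^-\to e^+l^+\Delta^{--}$, the two highest powers of the mass logarithms in the photonic correction are known. The results hold for any narrow doubly charged scalar with chiral couplings to leptons. In $e^-\gamma$ collisions the corrections reach tens of per cent and depend on helicity and flavour. Beam radiation alone does not reproduce them, and they should be included when the Yukawa couplings are extracted or bounded.

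**References**

[1] G. Barenboim, K. Huitu, J. Maalampi and M. Raidal, Phys. Lett. B394 (1997) 132, hep-ph/9611362.

[2] ATLAS Collaboration, Eur. Phys. J. C83 (2023) 605.

[3] S.-X. Li et al., arXiv:2604.05924.

[4] T. Rizzo, Phys. Rev. D27 (1983) 657; N. Leporé, B. Thorndyke, H. Nadeau and D. London, Phys. Rev. D50 (1994) 2031.

[5] F. Cuypers and S. Davidson, Eur. Phys. J. C2 (1998) 503.

[6] S. Godfrey, P. Kalyniak and N. Romanenko, hep-ph/0108258.

[7] P.S.B. Dev, R.N. Mohapatra and Y. Zhang, arXiv:1803.11167.

[8] A. Crivellin, M. Ghezzi, L. Panizzi, G.M. Pruna and A. Signer, arXiv:1807.10224.

[9] F.A. Berends, W.L. van Neerven and G. Burgers, Nucl. Phys. B297 (1988) 429; S. Frixione, JHEP 11 (2019) 158.

[10] G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. B175 (1980) 27; W. Furmanski and R. Petronzio, Phys. Lett. 97B (1980) 437.

[11] R. Mertig and W.L. van Neerven, Z. Phys. C70 (1996) 637; W. Vogelsang, hep-ph/9512218, eqs. (26)–(29).

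[12] A. Broggio, S. Jaskiewicz and L. Vernazza, arXiv:2306.06037.

[13] Z.L. Liu and M. Neubert, arXiv:2003.03393, and references therein.

[14] T. Han, I. Lewis and T. McElmurry, arXiv:0909.2666. For leptoquark formation and decay see T. Plehn, H. Spiesberger, M. Spira and P.M. Zerwas, Z. Phys. C74 (1997) 611.

[15] C.J. Goebel, F. Halzen and J.P. Leveille, Phys. Rev. D23 (1981) 2682.

[16] B. Falk and L.M. Sehgal, Phys. Lett. B325 (1994) 509.

[17] M. Buza et al., Nucl. Phys. B472 (1996) 611; Nucl. Phys. B485 (1997) 420.

[18] P. Hinderer, M. Schlegel and W. Vogelsang, arXiv:1703.10872.
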